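\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\setlist{itemsep=0pt, topsep=0pt}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\gnp}{G(n,p)}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\tm}{\mathrm{tm}}
\newcommand{\bfrac}[2]{\left(\frac{#1}{#2}\right)}

\title{Partitioning random graphs into monochromatic trees without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bal and DeBiasio (2017) proved a three-part theorem on covering and partitioning an $r$-colored random graph with monochromatic trees. Its hardest part says that $r$ disjoint trees cover all but $9r\log n/p$ vertices of $\gnp$ when $p\ge (C\log n/n)^{1/r}$. Their proof combines sparse regularity, a minimum degree theorem and multiple exposure.

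We give a short elementary proof of all three parts, whose main step is to toss a coin for each monochromatic component. The proof leaves only $O_r(1/p)$ vertices uncovered and works for every $p$. For $r\ge3$, the same step yields a monochromatic component of order $\frac{n}{r-1}-O_r(1/p)$.
\end{abstract}

\section{Introduction}

The \textbf{tree-partition number} $\tp_r(G)$ is the least $s$ such that, however the edges of $G$ are colored with $r$ colors, $V(G)$ can be partitioned into at most $s$ monochromatic trees. Allowing the trees to overlap gives the \textbf{tree-cover number} $\tc_r(G)$.

Erd\H{o}s, Gy\'arf\'as, and Pyber \cite{EGP} raised the problem of determining $\tp_r(K_n)$. The monochromatic stars at one vertex show that $\tc_r(K_n)\le r$, but disjoint trees are harder to find. Haxell and Kohayakawa \cite{HK} proved that $\tp_r(K_n)\le r$ when $n$ is large in terms of $r$.

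\subsection{Random graphs}

Bal and DeBiasio carried these questions over to $\gnp$. Their main theorem \cite[Theorem 1.6]{BD} is the following.

\begin{theorem}[Bal, DeBiasio 2017]\label{thm:BD}
For each $r\ge2$ there is a constant $C\ge r$ for which the following statements hold a.a.s.
\begin{enumerate}
\item If $p\ge\bfrac{27\log n}{n}^{1/3}$, then $\tp_2(\gnp)\le2$.
\item If $p\ge\bfrac{C\log n}{n}^{1/(r+1)}$, then $\tc_r(\gnp)\le r^2$.
\item If $p\ge\bfrac{C\log n}{n}^{1/r}$, then every $r$-coloring of $\gnp$ has $r$ vertex disjoint monochromatic trees which together miss at most $9r\log n/p$ vertices.
\end{enumerate}
\end{theorem}

By a longer argument, Kohayakawa, Mota, and Schacht \cite{KMS} extended (i) to $p=\omega(\sqrt{\log n/n})$. Buci\'c, Kor\'andi, and Sudakov \cite{BKS} showed that $\tc_r(\gnp)$ has order $r^2$ at the lower end of the ranges in (ii) and (iii). For large $r$, therefore, the leftover vertices in (iii) cannot be avoided. We know of no proof of (iii) for general $r$ other than the original one.

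We give a simpler proof of Theorem \ref{thm:BD}, obtaining (iii) in a stronger form.

\begin{theorem}\label{thm:strong}
For each $r\ge2$ there is a constant $K$ such that for any $p=p(n)\in(0,1]$, a.a.s.\ every $r$-coloring of $\gnp$ has at most $r$ vertex disjoint monochromatic trees, of distinct colors, which together miss at most $K/p$ vertices.
\end{theorem}

Exceptional sets of size $O(1/p)$ have appeared before for two colors and $p=\omega(\sqrt{\log n/n})$. One occurs within the proof in \cite{KMS}, and another in a theorem of Fern\'andez, Pavez-Sign\'e, and Stein \cite{FPS} on three disjoint trees in random bipartite graphs.

\subsection{Large monochromatic components}

Let $\tm_r(G)$ be the largest $s$ such that every $r$-coloring of $G$ has a monochromatic component on at least $s$ vertices. Gy\'arf\'as \cite{Gy} showed that $\tm_r(K_n)\ge\frac n{r-1}$. Sparse regularity was used in \cite{BD}, and independently by Dudek and Pra{\l}at \cite{DP}, to obtain the same bound up to $o(n)$ for $\gnp$ with $np\to\infty$. Liu and Yang \cite{LY} proved by elementary means that the error is $\Theta(1/p)$ when $r=3$ and $p=o(1)$, and conjectured this for $r\ge4$. The upper bound on the error is a by-product of our method.

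\begin{theorem}\label{thm:large}
For $r\ge3$ and any $p=p(n)\in(0,1]$, a.a.s.\ $\tm_r(\gnp)\ge\frac{n}{r-1}-O_r(1/p)$.
\end{theorem}

\section{Overview and notation}

\subsection{Overview}

As in \cite{HK} and \cite{BD}, we build trees one color at a time while keeping a set $L$ of vertices that can be attached to any of them. As in \cite{BD}, we finish by distributing $L$ at random. In those papers the trees that get added are stars, so in $\gnp$ each new color shrinks $L$ by a factor of order $p$. To afford this, the proof of Theorem \ref{thm:BD}(iii) in \cite{BD} must start from a set $L$ of linear size. It gets one by applying a minimum degree version of the Haxell--Kohayakawa theorem to the reduced graph of a sparse regular partition and lifting the resulting trees. The stars are then added in several rounds of exposure.

We grow each new tree from $O(1/p)$ vertices at once. Tossing a coin for every component (Lemma \ref{lem:coins}) shows that one such tree reaches a constant fraction of $L$. Thus $L$ can start as an arbitrary half of the vertices, and a single step, repeated at most $r$ times, replaces all of the above. The only property of $\gnp$ that this uses is a lower bound on the number of edges between two sets.

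For Theorem \ref{thm:BD}(i), the proof in \cite{BD} needs the common neighborhood of every pair of vertices to induce a connected graph. We avoid that estimate by choosing the pair with K\H{o}nig's theorem. The proof of (ii) in \cite{BD} is already only a few lines long, and we repeat it.

Sections \ref{sec:obs} and \ref{sec:dense} are deterministic. Section \ref{sec:random} checks their hypotheses in $\gnp$ and deduces the theorems. Section \ref{ssec:large} is needed only for Theorem \ref{thm:large}. The only results we quote are K\H{o}nig's theorem and the Chernoff bound.

\subsection{Notation}

Colorings are edge colorings with colors from $[r]$. A single vertex counts as a tree of any color, so each vertex lies in exactly one component of each color. Two vertices of a colored graph $H$ are \textbf{separated} in $H$ if no monochromatic component of $H$ contains both. For $I\subseteq[r]$, let $\deg_I(v,L)$ count the edges from $v$ to $L$ whose color is in $I$. For disjoint sets $A$ and $B$, let $e(A,B)$ count the edges of $G$ between them. Logarithms are natural, and \textbf{a.a.s.} means with probability tending to $1$ as $n\to\infty$.

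\section{Absorbers and common neighbors}\label{sec:obs}

\subsection{Absorbers}

The next definition and lemma are variants of \cite[Definition 4.2 and Lemma 4.1]{BD}.

\begin{definition}
An \textbf{absorber} in an $r$-colored graph consists of a set of colors $I\subseteq[r]$, a tree $T_i$ of color $i$ for each $i\in I$, and a set of vertices $L$, such that
\begin{enumerate}
\item the sets $V(T_i)$ and $L$ are pairwise disjoint, and
\item for each $i\in I$, every vertex of $L$ sends an edge of color $i$ to $T_i$.
\end{enumerate}
Vertices that lie neither in $L$ nor in any $T_i$ are \textbf{outside} vertices.
\end{definition}

\begin{lemma}\label{lem:absorb}
The trees of an absorber with $I\ne\emptyset$ extend to vertex disjoint trees of the same colors which miss at most $\sum_v\exp(-\deg_I(v,L)/r)$ vertices, where $v$ runs over the outside vertices.
\end{lemma}

\begin{proof}
Let each $y\in L$ independently pick a uniformly random $i\in I$, and attach $y$ to $T_i$. An outside vertex $v$ can then be added as a leaf if some neighbor $y\in L$ picked the color of $vy$. This fails with probability $(1-1/|I|)^{\deg_I(v,L)}\le\exp(-\deg_I(v,L)/r)$. Take an outcome with at most the expected number of failures.
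\end{proof}

\subsection{Upper bounds from common neighbors}

We begin with the argument of \cite[Proposition 3.7]{BD}.

\begin{observation}\label{obs:cover}
Suppose that any $r+1$ vertices of $G$ have a common neighbor. Then no $r$-coloring of $G$ has $r+1$ pairwise separated vertices, and $\tc_r(G)\le r^2$.
\end{observation}

\begin{proof}
A common neighbor of $r+1$ vertices is joined to two of them in the same color, and these two are not separated. So a maximal set of pairwise separated vertices has size at most $r$. By maximality, the at most $r^2$ monochromatic components meeting it cover $V(G)$.
\end{proof}

K\H{o}nig's theorem states that in a bipartite multigraph, a largest matching and a smallest vertex cover have the same size. Its use for covers by components, as in the first paragraph of the next proof, goes back to Gy\'arf\'as \cite{Gy}; see also Gir\~ao, Letzter, and Sahasrabudhe \cite{GLS}.

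\begin{proposition}\label{prop:two}
If $G$ has $n\ge3$ vertices and any three of them have at least $2\log n$ common neighbors, then $\tp_2(G)\le2$.
\end{proposition}

\begin{proof}
Given a red/blue coloring, form a bipartite multigraph on the red and the blue components in which each vertex of $G$ is an edge joining its two components. By Observation \ref{obs:cover} there is no matching of size three, so by K\H{o}nig's theorem at most two components cover $V(G)$. We are done if one suffices or if both have the same color. Otherwise $V(G)=R\cup B$ for a red component $R$ and a blue component $B$, and we can pick $u\in R\setminus B$ and $v\in B\setminus R$.

Every common neighbor $w$ of $u$ and $v$ is joined to $u$ in red and to $v$ in blue. Indeed, by symmetry suppose that $w\in R$. Since $v\notin R$, the edge $wv$ is blue. Hence $w\in B$, and since $u\notin B$, the edge $wu$ is red.

So the one-vertex trees $u$ and $v$ form an absorber with $L=N(u)\cap N(v)$. Each outside vertex has at least $2\log n$ neighbors in $L$, and so the two trees given by Lemma \ref{lem:absorb} miss at most $(n-2)/n<1$ vertices.
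\end{proof}

\section{Monochromatic trees in $p$-dense graphs}\label{sec:dense}

For $0<p\le1$, call a graph $G$ on $n$ vertices \textbf{$p$-dense} if
\begin{equation}\label{eq:dense}
e(A,B)\ge\frac p2|A||B|-8n\qquad\text{for all disjoint }A,B\subseteq V(G).
\end{equation}

\subsection{Partitions}

Our key lemma extends \eqref{eq:dense} from products $A\times B$ to sets of separated pairs.

\begin{lemma}\label{lem:coins}
Let $G$ be a $p$-dense graph on $n$ vertices, let $H$ be an $r$-colored subgraph of $G$, and let $X,Y\subseteq V(H)$ be disjoint. If $s$ pairs in $X\times Y$ are separated in $H$, then at least $ps/2-8\cdot4^rn$ edges of $G$ between $X$ and $Y$ are not in $H$.
\end{lemma}

\begin{proof}
For each color, toss an independent fair coin for each component of $H$ in that color. Every vertex of $H$ then sees $r$ coins. Let $A$ be the set of vertices of $X$ that see only heads, and $B$ the set of vertices of $Y$ that see only tails.

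A pair in $X\times Y$ belongs to $A\times B$ with probability $4^{-r}$ if it is separated, and with probability $0$ otherwise. Let $t$ be the number of separated pairs in $X\times Y$ that are edges of $G$. Taking expectations in \eqref{eq:dense} gives
\[4^{-r}t\ge\frac p2\cdot4^{-r}s-8n.\]
None of these $t$ edges is in $H$, because the ends of an edge of $H$ are not separated.
\end{proof}

\begin{theorem}\label{thm:dense}
For each $r\ge2$ there is a constant $K$ such that every $r$-colored $p$-dense graph has at most $r$ vertex disjoint monochromatic trees, of distinct colors, which together miss at most $K/p$ vertices.
\end{theorem}

\begin{proof}
Let $n$ be the number of vertices, and set
\[\alpha=\frac1{2(4r)^r},\qquad m=\left\lceil\frac{4^{r+4}}{\alpha p}\right\rceil.\]
It suffices to miss at most $m/\alpha=O_r(1/p)$ vertices, so we may assume that $m\le\alpha n$.

We maintain an absorber with $|L|\ge(4r)^{-|I|}n/2\ge\alpha n$. Call an outside vertex $v$ \textbf{poor} if $\deg_I(v,L)\le p|L|/8$. Start with $I=\emptyset$ and any set $L$ of $\lceil n/2\rceil$ vertices. At this point all $\lfloor n/2\rfloor\ge m$ outside vertices are poor.

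\medskip\noindent
\textbf{Step 1:} As long as there is a set $X$ of $m$ poor vertices, we add a color to $I$ as follows. Let $H$ be the bipartite graph on $X\cup L$ formed by the edges between $X$ and $L$ whose colors are not in $I$.

We claim that some $x\in X$ lies in a monochromatic component of $H$ containing more than $|L|/(2r)$ vertices of $L$. If not, then each $x\in X$ is separated in $H$ from at least half of $L$. Since the vertices of $X$ are poor, at most $pm|L|/8$ edges between $X$ and $L$ are not in $H$. Lemma \ref{lem:coins} therefore gives
\[\frac{pm|L|}8\ge\frac{pm|L|}4-8\cdot4^rn.\]
This says that $pm|L|\le4^{r+3}n$, whereas $pm|L|\ge pm\alpha n\ge4^{r+4}n$. The claim follows.

Let $T$ be a spanning tree of this component, rooted at $x$. It has an edge, so its color $j$ is not in $I$. In particular $|I|<r$, and so $|L|/(4r)\ge\alpha n\ge m$. Each non-leaf of $T$ in $L$ has a child in $X$, so there are at most $m$ of them. Hence the set $L'$ of leaves of $T$ in $L$ satisfies
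\[|L'|\ge\frac{|L|}{2r}-m\ge\frac{|L|}{4r}.\]
The tree $T_j=T-L'$ lies in $X\cup L$, so it avoids the earlier trees, and every vertex of $L'$ sends it an edge of color $j$. Adding $T_j$ and replacing $L$ by $L'$ gives the next absorber.

\medskip\noindent
\textbf{Step 2:} Step 1 runs at least once and at most $r$ times, and it ends with fewer than $m$ poor vertices. Since $e^{-z}\le1/z$ for $z>0$, the number of vertices missed by the trees from Lemma \ref{lem:absorb} is at most
\[m+n\exp\left(-\frac{p\alpha n}{8r}\right)\le m+\frac{8r}{\alpha p}\le2m\le\frac m\alpha.\qedhere\]
\end{proof}

\subsection{Large monochromatic components}\label{ssec:large}

Here we combine Lemma \ref{lem:coins} with the double-star count of Liu, Morris, and Prince \cite{LMP}, which is also used in \cite{BD}.

\begin{proposition}\label{prop:large}
If $r\ge3$ and $G$ is a $p$-dense graph on $n$ vertices, then $\tm_r(G)\ge\frac{n-72\cdot4^r/p}{r-1}$.
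\end{proposition}

\begin{proof}
Fix a coloring. We may assume that $n>72\cdot4^r/p$ and that each component of color $r$ has at most $n/2$ vertices. Then some union $X$ of these components has between $n/3$ and $2n/3$ vertices: take one with at least $n/3$ vertices if possible, and otherwise add them one at a time. Put $Y=V(G)\setminus X$, so that $|X||Y|\ge2n^2/9$.

By Lemma \ref{lem:coins} with $H=G$, the number $s$ of separated pairs in $X\times Y$ is at most $16\cdot4^rn/p$. No pair in $X\times Y$ shares a component of color $r$. So for some other color, the pairs sharing a component of that color form an $X,Y$-bipartite graph $F$ with $f\ge(|X||Y|-s)/(r-1)>0$ edges. By the Cauchy--Schwarz inequality, the average of $\deg_F(x)+\deg_F(y)$ over the edges $xy$ of $F$ is at least
\[\frac f{|X|}+\frac f{|Y|}=\frac{fn}{|X||Y|}\ge\frac{n-72\cdot4^r/p}{r-1}.\]
For each such edge, the disjoint sets $N_F(x)$ and $N_F(y)$ lie in a single monochromatic component of $G$.
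\end{proof}

\section{Monochromatic trees in random graphs}\label{sec:random}

We use the Chernoff bound in the following form \cite[Theorem 2.1]{JLR}: a binomial random variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.

\begin{lemma}\label{lem:gnp}
Let $p=p(n)\in(0,1]$ and fix an integer $t\ge1$.
\begin{enumerate}
\item A.a.s.\ $\gnp$ is $p$-dense.
\item If $np^t\ge9t\log n$, then a.a.s.\ any $t$ vertices of $\gnp$ have at least $4t\log n$ common neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $p|A||B|\le16n$, then \eqref{eq:dense} is trivial for the pair $A,B$. Otherwise it fails with probability at most $e^{-2n}$. There are $3^n$ ordered pairs of disjoint sets, and $3^ne^{-2n}\to0$.

(ii) The number of common neighbors of $t$ given vertices is binomial with mean $(n-t)p^t$, which is at least $8.5\,t\log n$ for large $n$. So it is below $4t\log n$ with probability at most $n^{-17t/16}$, and there are at most $n^t$ sets to consider.
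\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:strong} and \ref{thm:large}]
Combine Lemma \ref{lem:gnp}(i) with Theorem \ref{thm:dense} and Proposition \ref{prop:large}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BD}]
Take $C=9(r+1)$. Part (i) follows from Proposition \ref{prop:two} and Lemma \ref{lem:gnp}(ii) with $t=3$. Part (ii) follows from Observation \ref{obs:cover} and Lemma \ref{lem:gnp}(ii) with $t=r+1$. Part (iii) follows from Theorem \ref{thm:strong}, since $K\le9r\log n$ for large $n$. If that theorem returns fewer than $r$ trees, split off leaves as one-vertex trees until there are exactly $r$.
\end{proof}

\section{Open Problems}

The order $1/p$ in Theorem \ref{thm:dense} is best possible, since a clique together with $\lfloor16/p\rfloor$ isolated vertices is $p$-dense. Random graphs can do better: by \cite{KMS}, two trees need miss no vertex when $r=2$ and $p=\omega(\sqrt{\log n/n})$.

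\begin{problem}
For $r\ge3$ and $p=(C\log n/n)^{1/r}$, determine the order of the number of vertices that $r$ disjoint monochromatic trees must miss in the worst $r$-coloring of $\gnp$.
\end{problem}

Our proof gives $K=r^{O(r)}$, and we have not tried to optimize this.

\begin{problem}
Does Theorem \ref{thm:strong} hold with $K$ polynomial in $r$?
\end{problem}

\end{document}
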